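\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Reduce}{\mathsf{Reduce}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\val}{\mathit{val}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}

\title{Longest Common Extensions and\\ Fully Compressed Pattern Matching in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line program (SLP) of size $n$ can generate a string whose length $N$ is exponential in $n$.
Such strings can be compared and searched in polynomial time, but the known algorithms, recompression among them,
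may need a number of sequential rounds linear in $n$.
We show that polylogarithmically many rounds suffice.
Fully compressed pattern matching, where both the pattern and the text are given by SLPs,
has a randomized parallel algorithm with polynomial work and polylogarithmic time that never returns a wrong answer.
The same holds for the longest common prefix, the lexicographic order and the equality of two compressed strings,
and for every longest common extension (LCE) query whose answer is at least $N/n^{O(1)}$.
None of these problems is therefore $\PT$-hard unless all of $\PT$ is in randomized $\NC$.
In contrast, unrestricted LCE queries are $\PT$-hard.
Our main tool is a fingerprint with a Gaussian weight, which aligns two compressed strings without cutting either of them.
\end{abstract}

\section{Introduction}

For a string $T$ of length $N$, the \emph{longest common extension} $\LCE(i,j)$ is the number of letters on which
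the suffixes of $T$ starting at $i$ and $j$ agree before they first differ.
When $T$ is given by a \emph{straight-line program} (SLP) of size $n$, that is, by a grammar generating only $T$,
we want to answer such queries without decompression.
I~\cite{I17} showed that recompression yields a deterministic data structure with $O(\lg N)$ query time
that is built in $O(n\lg(N/n))$ time.
See~\cite{KK23} for a later bound on the space and~\cite{DK26} for current bounds on random access.

Two older problems underlie this work.
The first is to decide whether two SLPs generate the same string. It is in $\PT$~\cite{Pla94,HJM96,MSU97}.
The second is \emph{fully compressed pattern matching}, which asks whether the string of one SLP occurs in the string of another.
It is also in $\PT$~\cite{KRS97,Lif07}, with recompression giving a quadratic bound~\cite{Jez15}.
All these algorithms deal with long substrings by using what they have learned about shorter ones, or the other way round.
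There are $\lg N$ length scales, and $\lg N$ can be linear in $n$.
In this article we ask whether the scales have to be processed in sequence.

There are reasons to expect that they do.
Reading a single letter $T[i]$ from an SLP is $\PT$-complete~\cite{LL06},
and so LCE queries are $\PT$-hard.
Pattern matching in an LZ77-compressed text is $\PT$-complete even for an uncompressed pattern,
although this case is in $\NC$ for grammars~\cite{GGR99}.
For equality, K\"onig and Lohrey~\cite{KL18} gave a randomized $\NC$ algorithm, and Balaji et al.~\cite{BPSW21} gave another.
Both compare fingerprints of the two whole strings and may wrongly declare them equal.
This method does not extend to searching.
The fingerprint of a substring is normally obtained by cutting the SLP at the ends of the substring, and cutting is $\PT$-hard.
Also, there are exponentially many positions to try.
To our knowledge, no parallel algorithm with polynomial work and polylogarithmic time was known for fully compressed pattern matching
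or for the longest common prefix, even with two-sided error. Lohrey's survey~\cite{Loh12} gives further background.

A \emph{Las Vegas $\NC$ algorithm} uses polynomial work, polylogarithmic parallel time and random bits.
It returns the correct answer with probability at least $1/2$, and otherwise announces failure.
Our results are as follows; Table~\ref{tab} compares them with earlier ones.

\begin{theorem}\label{thm:lce}
There is a Las Vegas $\NC$ algorithm that, given an SLP generating a string $T$ of length $N$, positions $i$ and $j$ in binary,
and an integer $k$ in unary, either returns $\LCE(i,j)$ and the two letters that end the match,
or correctly reports that $\LCE(i,j)<N/k$.
\end{theorem}

\begin{theorem}\label{thm:pm}
There is a Las Vegas $\NC$ algorithm that, given SLPs generating strings $P$ and $T$,
returns the leftmost occurrence of $P$ in $T$ or correctly reports that there is none.
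\end{theorem}

\begin{corollary}\label{cor:cmp}
Given two SLPs, a Las Vegas $\NC$ algorithm computes the length of the longest common prefix of their strings
and their lexicographic order. In particular, it decides whether they are equal.
\end{corollary}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}\hline
Problem on SLPs & Earlier work & This work\\\hline
equality & $\PT$, and co-$\mathsf{RNC}$~\cite{KL18} & Las Vegas $\NC$\\\hline
longest common prefix, lexicographic order & $\PT$ & Las Vegas $\NC$\\\hline
fully compressed pattern matching & $\PT$ & Las Vegas $\NC$\\\hline
LCE with answer at least $N/n^{O(1)}$ & $\PT$ & Las Vegas $\NC$\\\hline
unrestricted LCE & $\PT$-hard~\cite{LL06} & \\\hline
\end{tabular}
\caption{Parallel complexity of problems on grammar-compressed strings.}\label{tab}
\end{table}

The polynomials in our work bounds have high degree, and we do not try to reduce it.
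We also do not obtain deterministic $\NC$ algorithms, which remain open even for equality.

The idea is the following.
A sequential search for a mismatch goes down the scales.
At each scale its state consists of two pieces of the grammar and their relative shift.
There are exponentially many shifts, but unless the pieces are periodic, only polynomially many of them produce a long match.
We find these shifts directly, for all scales at once, from Fourier sums with a Gaussian weight.
The weight makes the unknown ends of a match negligible, so nothing has to be cut.
We then compute one step of the search from every such state and follow the steps by pointer jumping.
Periodic pieces are skipped, and an explicit certificate removes the possibility of error.

Several ingredients are borrowed.
Numerical evaluation of compressed strings on the unit circle appears in~\cite{BPSW21}.
Recovering an integer from approximate phases is Kitaev's phase estimation~\cite{Kit95},
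and it is combined with smooth filters in sparse Fourier transforms~\cite{HIKP12}.
Our certificates follow Plandowski's splitting of equalities into smaller ones~\cite{Pla94}.
The separate treatment of periodic regions is standard in local consistency~\cite{I17,KK19}.
What we add is Lemma~\ref{lem:align}, which aligns compressed strings at one scale with no information from the other scales,
and the way in which the scales are then joined.

\section{Preliminaries}

Strings are indexed from $0$, and $w[i..j]$ includes both ends.
A positive integer $q$ is a \emph{period} of $w$ if $w[u]=w[u+q]$ whenever both are defined.
We use two standard consequences of the theorem of Fine and Wilf~\cite{FW65}.

\begin{lemma}\label{lem:fw}
Let $Z$ have period $q$.
If a substring of $Z$ of length at least $q+q'$ has period $q'$, then $Z$ has period $\gcd(q,q')$.
If $q$ is the smallest period of $Z$ and $|Z|\ge 2q$, then the distance between two occurrences in $Z$
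of a string of length at least $q$ is a multiple of $q$.
\end{lemma}

An SLP has one rule $X\to YZ$ or $X\to a$ for each variable $X$, and its rules are acyclic.
Its size $n$ is the number of variables, all of which we assume to be used.
We write $\val(V)$ for the string generated by a sequence $V$ of variables, and call $|\val(X)|$ the length of $X$.
Lengths are at most $2^n$. We rename the letters to integers in $[1..n]$.

To compute something \emph{in $\NC$} means to do so deterministically with polynomial work and polylogarithmic time.
The following tasks are in $\NC$ (see~\cite{KR90}): integer arithmetic, iterated sums and products of integers and of integer matrices,
approximation of $\eu^{2\pi\iu a/2^b}$ to polynomially many bits, and graph reachability.
So is \emph{pointer jumping}, which follows a path in an explicit acyclic graph of out-degree one and sums its labels.
The lengths of all variables are path counts in the grammar, so they can be computed in $\NC$.
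Parallel repetition makes the failure probability of a Las Vegas algorithm exponentially small.

A \emph{finger} into a sequence $V$ of variables is a position of $\val(V)$,
together with the path in the derivation tree from the variable of $V$ containing this position down to the leaf.
The next lemma is the usual attractor property of grammars~\cite{KP18}.

\begin{lemma}\label{lem:fingers}
Given a sequence $V$ of $t$ variables, we can compute in $\NC$ a set $F(V)$ of at most $n+t-1$ fingers
such that the leftmost occurrence in $\val(V)$ of every substring of length at least $2$ contains one of them.
In particular, the string of the SLP has at most $n\lambda$ distinct substrings of any length $\lambda\ge2$.
\end{lemma}
\begin{proof}
Take the first position of each variable of $V$ other than the first one.
For each rule $X\to YZ$ used below $V$, also take the first position of $Z$ under the leftmost node labeled $X$.
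If a leftmost occurrence lies within one variable of $V$, then the lowest node covering it is the leftmost node with its label,
and the occurrence meets both children of that node.
The path to the leftmost $X$ turns left whenever $X$ is reachable from the left child, so pointer jumping finds it.
\end{proof}

\section{LCE queries in parallel}\label{sec:lce}

In this section we prove Theorem~\ref{thm:lce}.
We fix an SLP generating a string $U$, and let $n$ be a sufficiently large power of two that bounds its size.
Subsection~\ref{sec:win} introduces the objects we work with.
Subsections~\ref{sec:align}--\ref{sec:cert} describe a preprocessing of the SLP,
and Subsection~\ref{sec:descend} describes the search for a mismatch.

\subsection{Windows}\label{sec:win}

A \emph{scale} is a power of two $\ell$ with $1\le\ell\le2^n$.
The \emph{$\ell$-frontier} of a variable is the sequence obtained by expanding variables as long as they are longer than $\ell$.
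Its elements are called \emph{items}. The $\ell$-frontier of $U$ is that of the start variable.

\begin{lemma}\label{lem:frontier}
Among any $2n+1$ consecutive items of an $\ell$-frontier, two adjacent ones form the right-hand side of a variable longer than $\ell$.
Any polynomial number of first or last items of the $\ell$-frontier of a variable can be computed in $\NC$.
\end{lemma}
\begin{proof}
The items are the leaves of a binary tree of height at most $n$.
An interval of leaves is a union of at most $2n$ whole subtrees.
With $2n+1$ leaves, one of these subtrees has a node whose two children are leaves.
For the second claim, count the items below every variable.
The descent to the $k$-th item has states (variable, index at most $k$), and pointer jumping applies.
\end{proof}

Let $m=10^4n$.
An \emph{$\ell$-context} is a sequence of at most $m$ consecutive items of the $\ell$-frontier of $U$.
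We write $W[x]$ for $\val(W)[x]$.
A context with more than one item consists of last items of $Y$ and first items of $Z$ for some rule $X\to YZ$.
Hence there are $O(n^3)$ contexts per scale, and we can list them in $\NC$.

A \emph{window at scale $\ell$} is a pair $\omega=(W,x)$, where $W$ is an $\ell$-context
and the positions $x-1000\ell,\dots,x+1000\ell$ exist in $\val(W)$.
We write $\omega[u]=W[x+u]$, and give positions in a window relative to its center $x$.
The window is a \emph{grid window} if $\ell$ divides $x$.
There may be exponentially many windows, but there are only $O(n^5)$ grid windows over all scales.
A window $\pi$ at scale $\nu$ is said to be \emph{at position $s$} of $\omega$ if $\pi[u]=\omega[s+u]$ for all $|u|\le1000\nu$.

\begin{lemma}\label{lem:zoom}
Let $\omega$ be a window at scale $\ell$, let $|s|\le400\ell$, and let $\nu<\ell$ be a scale.
Suppose that $\nu=\ell/2$, or that a finger at position $s$ of $\omega$ is given.
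Then we can compute in $\NC$ a $\nu$-context containing a copy of $\omega[s-1100\nu..s+1100\nu]$, and the position of this copy.
\end{lemma}
\begin{proof}
Take the items of the $\nu$-frontier of the context of $\omega$ that meet this range.
By Lemma~\ref{lem:frontier} there are at most $2201(2n+1)+2\le m$ of them.
If $\nu=\ell/2$, each old item expands into at most $n+1$ new ones, and we compute all of them.
If a finger is given, the new item containing $s$ lies on its path.
The other items are first or last items of the siblings along the path and of the neighboring old items.
\end{proof}

The context from Lemma~\ref{lem:zoom} provides windows at all positions within $100\nu$ of $s$.
Among any $\nu$ consecutive such positions, one gives a grid window.
If $|U|/\nu$ is polynomial in $n$, we can write down the whole $\nu$-frontier of $U$.
We then get windows in the same way around every position of $U$ that is more than $1100\nu$ away from its ends.

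\subsection{Aligning windows by Gaussian fingerprints}\label{sec:align}

Let $\kappa=\Theta(n^7)$ be a power of two, with a sufficiently large constant, and put
\[H=2^{10}n\kappa^2,\qquad G=2^{13}n^4H.\]
The next lemma is the only place where randomness is used.

\begin{lemma}\label{lem:align}
Using random bits, we can in $\NC$ declare each grid window \emph{active} or \emph{inactive},
and compute a polynomial-size set $\List(\omega)$ of windows for each active $\omega$.
All grid windows at scales below $GH$ are active. Writing $\ell$ for the scale of $\omega$, the following hold.
\begin{itemize}
\item[(A1)] If $\omega$ is active, $\List(\omega)$ contains every window at scale $\ell$ that agrees with $\omega$ on $[-12\ell,12\ell]$.
\item[(A2)] If $\omega$ is active, $\omega[-13\ell..13\ell]$ has no period smaller than $\ell/(GH)$.
\item[(A3)] With probability at least $1/2$, for all inactive $\omega$ the string $\omega[-10\ell..10\ell]$ has a period at most $\ell/G$.
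\end{itemize}
Properties (A1) and (A2) hold for every choice of the random bits.
\end{lemma}
\begin{proof}
For $\ell<GH$ there are polynomially many windows. We list all of them, and (A2) is vacuous.
Let $\ell\ge GH$, and put
\[\delta=\ell/(GH),\qquad\sigma=2^{10}\kappa\delta,\qquad\lambda=\kappa\sigma,\qquad\text{so that } n\lambda=\ell/G.\]

\emph{The fingerprints.}
Let $W$ be an $\ell$-context, extended by zeros on both sides. For a real $\theta$ and a complex $c$, define
\[h_W(c)=\sum_x W[x]\,\eu^{\iu\theta x}\,\eu^{-(x-c)^2/\sigma^2},\qquad
a_k(W,c)=\frac{h_W^{(k)}(c)}{k!}\Bigl(\frac\sigma2\Bigr)^k .\]
Let $c$ be real and $|c'-c|\le\sigma$.
Then $|\eu^{-(x-c')^2/\sigma^2}|$ is at most $\eu$, and it is at most $\eu^{1-(\kappa-1)^2}$ when $|x-c|>\lambda$.
The letters of a context sum to at most $2^{2n}$.
Cauchy's estimate on the disc of radius $\sigma$ around $c$ therefore gives
\begin{equation}\label{eq:decay}
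|a_k(W,c)|\le2^{2n+2-k}.
\end{equation}
It also shows that if $W'[x+t]=W[x]$ for all $x$ with $|x-c|\le\lambda$, then
\begin{equation}\label{eq:shift}
|a_k(W',c+t)-\eu^{\iu\theta t}a_k(W,c)|\le2^{-3\kappa}.
\end{equation}
By Taylor's formula,
\begin{equation}\label{eq:taylor}
a_k(W,c+\eta)=\sum_{j\ge0}\binom{k+j}{k}a_{k+j}(W,c)\Bigl(\frac{2\eta}{\sigma}\Bigr)^j .
\end{equation}

\emph{Computing them.}
Suppose that $\theta$ is a multiple of $2\pi/2^{2\kappa}$, that $k\le2\kappa$, and that $c$ is an integer with $|c|\le3m\ell$.
We can compute $a_k(W,c)$ in $\NC$ with error at most $2^{-3\kappa}$, as follows.
On the support of $W$ the quantity $|x-c|/\sigma$ is polynomially bounded.
We may therefore replace the Gaussian by its Taylor polynomial of a suitable polynomial degree.
It remains to approximate the moments $M_j(X)=\sum_x\val(X)[x]\,\eu^{\iu\theta x}x^j$ for polynomially many $j$.
For a rule $X\to YZ$, with $y$ the length of $Y$,
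\[M_j(X)=M_j(Y)+\eu^{\iu\theta y}\sum_{r\le j}\binom jr y^{j-r}M_r(Z),\]
and a context is treated as a chain of such rules.
This is an acyclic linear system of polynomial size, so it is solved by matrix powering.
All numbers involved have absolute value $2^{n^{O(1)}}$, so polynomially many bits of precision suffice.

\emph{Active windows.}
Choose $\theta_0$ uniformly among the multiples of $2\pi/2^{2\kappa}$ in $[0,2\pi)$,
and let $\theta_r=\theta_0+2\pi/2^r$ for $1\le r\le n$.
Consider a grid window $\omega=(W,x)$.
For each frequency $\theta=\theta_r$, $0\le r\le n$, select the pair $(c,k)$ that maximizes the computed value of $|a_k(W,c)|$.
Here $k\le2\kappa$, and $c$ ranges over the multiples of $\delta$ with $|c-x|\le11\ell$.
We declare $\omega$ active if all $n+1$ maxima are at least $2^{-\kappa}$.

Let $\omega$ be active, and fix $r$ with its selected pair $(c,k)$.
By maximality and~\eqref{eq:decay}, we have $|a_j(W,c)|\le2|a_k(W,c)|$ for every $j\ge0$.
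For $|\eta|\le\delta$, equation~\eqref{eq:taylor} now gives
\begin{equation}\label{eq:stable}
\Bigl|\frac{a_k(W,c+\eta)}{a_k(W,c)}-1\Bigr|\le2\Bigl(\bigl(1-\tfrac1{512\kappa}\bigr)^{-k-1}-1\Bigr)<\frac1{50}.
\end{equation}

\emph{Recovering the shift.}
Suppose that $W'[x+t+u]=\omega[u]$ for all $|u|\le12\ell$.
Let $t_0$ be the multiple of $\delta$ with $t_0\le t<t_0+\delta$.
Apply~\eqref{eq:shift} at the center $c+t_0-t$, and then~\eqref{eq:stable}.
We find that the computed value of
\[a_k(W',c+t_0)\,/\,a_k(W,c)\]
is within $1/20$ of $\eu^{\iu\theta_rt}$.
This quotient depends on $t$ only through $t_0$.
Comparing its arguments for $\theta_r$ and $\theta_0$ gives $t/2^r$ modulo $1$, with error less than $1/50$, for each $1\le r\le n$.
The estimate for $r=1$ determines the lowest bit of $t$.
For $r>1$, the estimate and bit $r-2$ of $t$ determine bit $r-1$,
because the two possibilities are arcs of length $1/4$ separated by gaps of length $1/4$.
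A parallel prefix computation thus yields $t\bmod2^n$, and together with $t_0$ it yields $t$.

We run this procedure for every $\ell$-context $W'$ and every multiple $t_0$ of $\delta$ with $|t_0|\le m\ell+\delta$.
The resulting windows $(W',x+t)$ form $\List(\omega)$. This proves (A1).
If $\omega[-13\ell..13\ell]$ had a period $q<\delta$, then the procedure with $W'=W$ and $t_0=0$ would have to return both $0$ and $q$.
This proves (A2).

\emph{Aperiodic windows are active.}
Suppose that $\omega[-10\ell..10\ell]$ has no period at most $n\lambda$.
We use the argument of Morse and Hedlund~\cite{MH38}.
For each $u\in[-10\ell-n\lambda,10\ell]$, consider the $\lambda$ letters of $\omega$ that precede position $u$.
By Lemma~\ref{lem:fingers}, two of the first $n\lambda+1$ of these strings coincide.
If throughout this range the $\lambda$ preceding letters determined the next letter,
then $\omega[-10\ell..10\ell]$ would have a period at most $n\lambda$.
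So there are positions $p,p'$ of $W$ in this range that are preceded by the same $\lambda$ letters and have $W[p]\ne W[p']$.
Consider the polynomial
\[D(z)=\sum_{u\ge0}\bigl(W[p+u]-W[p'+u]\bigr)\,\eu^{-u^2/\sigma^2}z^u .\]
The terms with $-\lambda\le u<0$ cancel and those with $u<-\lambda$ are negligible, so
\[\bigl|\eu^{-\iu\theta p}h_W(p)-\eu^{-\iu\theta p'}h_W(p')-D(\eu^{\iu\theta})\bigr|\le2^{-3\kappa}.\]
We have $|D(0)|\ge1$, and $|D|\le2^{2n+1}$ on the unit circle.
By Jensen's formula the mean of $\lg|D|$ over the circle is nonnegative.
Hence $|D(\eu^{\iu\theta})|<2^{-\kappa/2}$ for at most a fraction $(4n+2)/\kappa$ of the real angles $\theta$.
Each $\theta_r$ is distributed as a uniform real angle rounded to a multiple of $2\pi/2^{2\kappa}$,
and this rounding changes $D$ by at most $2^{-\kappa}$.
So, except with probability $(4n+2)/\kappa$, one of $|h_W(p)|$ and $|h_W(p')|$ is at least $2^{-\kappa/2-2}$ at frequency $\theta_r$.
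Let $c$ be a multiple of $\delta$ within $\delta$ of that position.
By~\eqref{eq:taylor} with $k=0$, some $|a_j(W,c)|$ is at least $2^{-\kappa/2-3}$, and $j\le2\kappa$ by~\eqref{eq:decay}.
The maximum for $\theta_r$ then exceeds $2^{-\kappa}$.
A union bound over the $O(n^5)$ grid windows and the $n+1$ frequencies proves (A3).
\end{proof}

\subsection{Periodic windows}\label{sec:per}

For an inactive window we next compute a period that is not much larger than the smallest one.
We call the random choice \emph{good} if the event in (A3) occurs.

\begin{lemma}\label{lem:period}
For every inactive window $\omega$, at scale $\ell$, we can compute in $\NC$ a positive integer $q(\omega)\le6n^2\ell/G$
such that $\omega[-4\ell..4\ell]$ has no period smaller than $q(\omega)/(384n^2H)$.
If the random choice is good, then $q(\omega)$ is a period of $\omega[-10\ell..10\ell]$.
\end{lemma}
\begin{proof}
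Some item of the context of $\omega$ starts at a position $s\in[0,\ell)$, and its leftmost path is a finger.
For every scale $\nu\le\ell/64$, compute a grid window $\pi_\nu$ at a position in $(s-\nu,s]$.
Let $\alpha$ be the largest such scale for which $\pi_\alpha$ is active.
We have $\alpha\ge GH/64$, so $b=64\alpha/G$ is a scale, and $b\le\ell/G$.

Consider the first $(2n+1)(n+1)$ items of the $b$-frontier from $s$ on.
By Lemma~\ref{lem:frontier}, some two adjacent items of total length more than $b$ occur twice among them.
Let $q(\omega)$ be the distance between the two occurrences. Then $q(\omega)\le6n^2b\le6n^2\ell/G$.
By (A2) for $\pi_\alpha$, the string $\omega[-4\ell..4\ell]$ has no period smaller than $\alpha/(GH)=b/(64H)$.
This gives the first claim.

Suppose that the choice is good, and let $q^*\le\ell/G$ be the smallest period of $\omega[-10\ell..10\ell]$.
We claim that $q^*\le b$. This is immediate if $\alpha=\ell/64$.
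Otherwise the strings $\pi_\nu[-10\nu..10\nu]$ for $\nu=\ell/64,\dots,2\alpha$ are nested inside $\omega[-10\ell..10\ell]$,
and each has a period at most $\nu/G$.
Each is at least twice as long as the smallest period of the preceding string.
By Lemma~\ref{lem:fw} they all have smallest period $q^*$, so $q^*\le2\alpha/G\le b$.
The repeated string is thus longer than $q^*$, and Lemma~\ref{lem:fw} shows that $q^*$ divides $q(\omega)$.
\end{proof}

From now on we need only the following condition, which holds after a good choice.
\begin{equation}\tag{$\star$}
\text{For every inactive $\omega$, at scale $\ell$, the string $\omega[-4\ell..4\ell]$ has period $q(\omega)$.}
\end{equation}
For an inactive $\omega$, let $\mu(\omega)$ be the least power of two that is at least $q(\omega)$.
Note that $\mu(\omega)\le\ell/600$.
The next lemma says that a periodic region looks aperiodic at this scale.

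\begin{lemma}\label{lem:land}
Assume $(\star)$. Let $\omega$ be inactive at scale $\ell$, and put $q=q(\omega)$ and $\mu=\mu(\omega)$.
Let $Z$ be a string with period $q$ that contains $\omega[-4\ell..4\ell]$.
If $\pi$ is a grid window at scale $\mu$ and $\pi[-4\mu..4\mu]$ occurs in $Z$, then $\pi$ is active.
\end{lemma}
\begin{proof}
Otherwise $\pi[-4\mu..4\mu]$ has period $q(\pi)\le12n^2q/G<q/(384n^2H)$.
By Lemma~\ref{lem:fw}, $Z$ has period $\gcd(q,q(\pi))$. This contradicts Lemma~\ref{lem:period} for $\omega$.
\end{proof}

\subsection{Certifying equalities}\label{sec:cert}

A \emph{pair} at scale $\ell$ consists of a grid window $\omega$ and an arbitrary window $\omega'$, both at scale $\ell$.
The pair \emph{holds} if the two windows agree on $[0,\ell)$, and it is \emph{safe} if they agree on $[-12\ell,12\ell]$.
It is \emph{listed} if $\omega$ is active and $\omega'\in\List(\omega)$.
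There are polynomially many listed pairs. By (A1), a safe pair with an active first window is listed.

Consider a statement ``$\omega[s+u]=\omega'[s'+u]$ for all $u\in J$'', where $J$ is an interval,
and suppose that Lemma~\ref{lem:zoom} supplies the necessary windows at a scale $\nu$.
We \emph{cover} the statement by the pairs at positions $(s+g,s'+g)$ for which the first window is a grid window and $[g,g+\nu)$ meets $J$.
If all these pairs hold, the statement is true.
If the statement remains true when $J$ is widened by $13\nu$ on both sides, all these pairs are safe.

Let $\omega$ be any window, let $V$ be a sequence of consecutive items of its context near its center, and let $q\le\mu$.
For each finger $s\in F(V)$, cover the statement ``$\omega[s+u]=\omega[s+q+u]$ for $-q\le u\le0$'' at scale $\mu$.
We call the resulting pairs the \emph{period pairs} of $V$ for $q$ and $\mu$.
If they all hold, then $\val(V)$ has period $q$.
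Indeed, a substring of length $q+1$ with different end letters would have an occurrence containing a finger of $F(V)$.

\begin{lemma}\label{lem:reduce}
There is an $\NC$ procedure $\Reduce$ that, given a pair, either rejects it or returns a set of listed pairs at the same or smaller scales.
If all returned pairs hold, the given pair holds.
If $(\star)$ is true and the given pair is safe, then it is not rejected and all returned pairs are safe.
\end{lemma}
\begin{proof}
Let the pair be $(\omega,\omega')$, at scale $\ell$.
If $\omega$ is active, we return the pair itself if it is listed, and reject it otherwise.

Let $\omega$ be inactive, with $q=q(\omega)$ and $\mu=\mu(\omega)$.
In each of the two windows take the items that meet $[-2\ell,2\ell]$, and form their period pairs for $q$ and $\mu$.
Choose positions $s,s'\in[0,\ell)$ at which items start in $\omega$ and $\omega'$, respectively.
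Let $s''\in[s',s'+q)$ be congruent to $s$ modulo $q$.
Using the fingers at $s$ and $s'$, cover ``$\omega[s+u]=\omega'[s''+u]$ for $0\le u<q$'' at scale $\mu$.
We return all these pairs if they are all listed, and reject otherwise.

If they all hold, both windows have period $q$ on $[-2\ell,2\ell]$ and agree on one full period. Hence they agree on that interval.
Conversely, assume $(\star)$ and let the given pair be safe.
Then the two windows are equal and have period $q$ on $[-4\ell,4\ell]$.
The pairs we formed lie within $3\ell+3\mu$ of the centers, so they are safe.
Their first windows are active by Lemma~\ref{lem:land}, so they are listed.
\end{proof}

\begin{lemma}\label{lem:cert}
In $\NC$ we can mark some listed pairs as \emph{certified}, so that every certified pair holds.
If $(\star)$ is true, every safe listed pair is certified.
\end{lemma}
\begin{proof}
We build a graph on the listed pairs.
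For a pair at a scale $\ell>1$, cover the statement that it holds by pairs at scale $\ell/2$, and apply $\Reduce$ to each of them.
Add edges to all returned pairs. Call the pair \emph{bad} if one of the calls rejects.
At scale $1$, call a pair bad if its two central letters differ.
We certify the pairs from which no bad pair is reachable.
Edges lead to smaller scales, and the pairs that cover a safe pair are safe.
Both claims now follow from Lemma~\ref{lem:reduce} by induction on the scale.
\end{proof}

\begin{lemma}\label{lem:verify}
There is an $\NC$ check that succeeds only if $(\star)$ is true, and that succeeds whenever the random choice is good.
\end{lemma}
\begin{proof}
For each inactive $\omega$, take the items that meet $[-4\ell,4\ell]$.
Check that their period pairs for $q(\omega)$ and $\mu(\omega)$ are all listed and certified.
Success implies $(\star)$, because certified pairs hold unconditionally.
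After a good choice, $(\star)$ is true and $\omega[-10\ell..10\ell]$ has period $q(\omega)$.
The period pairs are then safe, listed by Lemma~\ref{lem:land}, and certified by Lemma~\ref{lem:cert}.
\end{proof}

If the check fails, our algorithms announce failure. This has probability at most $1/2$.
In the rest of the article we may therefore assume $(\star)$, and all further steps are deterministic.

\begin{corollary}\label{cor:test}
There is an $\NC$ procedure $\Test$ that takes two windows at a scale $\ell$ and an interval $J\subseteq[-200\ell,200\ell]$.
It passes only if the windows agree on $J$. It always passes if they agree on $J$ widened by $\ell$ on both sides.
\end{corollary}
\begin{proof}
If $\ell<16$, compare the letters directly.
Otherwise apply Lemma~\ref{lem:zoom} four times in succession to cover the statement by $O(1)$ pairs at scale $\ell/16$.
Apply $\Reduce$ to them, and pass if none is rejected and all returned pairs are certified.
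\end{proof}

\subsection{Descending to the mismatch}\label{sec:descend}

The \emph{value} of a safe pair is the least $v>0$ at which its two windows differ.
A pair at scale $\ell$ is \emph{valid} if it is safe and its value exists and is at most $100\ell$.

\begin{lemma}\label{lem:step}
Given a valid pair at a scale larger than $1$ with value $v$, we can compute in $\NC$ an integer $s$
and a valid listed pair at a smaller scale with value $v-s$.
The two mismatching letters are the same in both pairs, up to an exchange that we also compute.
\end{lemma}
\begin{proof}
\emph{Halving the scale.}
Let the given scale be $L$.
Run $\Test$ on the intervals $[kL,(k+1)L]$ for $k=0,1,\dots,100$, and let $k$ be the first failure.
Then $k\ge11$ and $kL<v\le(k+2)L$.
Take the pair at scale $\ell=L/2$ at the grid position in $((k-7)L-\ell,(k-7)L]$.
It is safe and has value at most $19\ell$.
If its first window is active, it is listed and we are done.

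Otherwise call this pair $(\omega,\omega')$, and use its coordinates from now on, so that $v\le19\ell$.
Put $q=q(\omega)$ and $\mu=\mu(\omega)$.
Both windows have period $q$ on $[-4\ell,4\ell]$, where they are equal.
A \emph{break} of a window is a position whose letter differs from the letter $q$ places earlier.
Let $e,e'>4\ell$ be the first positive breaks of $\omega$ and $\omega'$, or $\infty$ if there is none.
Then $v\ge\min(e,e')$, with equality if $e\ne e'$.

\emph{Locating the breaks approximately.}
Let $V$ consist of the items of $\omega$ that meet $[0,20\ell]$.
For each finger $f\in F(V)$, run $\Test$ with $J=[0,q]$ on the windows at scale $\mu$ at positions $f$ and $f-q$.
Let $c$ be the leftmost finger whose test fails, or $\infty$ if there is none.
If $e$ lies in $V$, then $\omega[e-q..e]$ has no earlier occurrence in $\val(V)$.
It thus contains a finger, and the test of this finger fails.
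Conversely, a failure at $c$ implies a break in $[c-\mu,c+2\mu]$. Therefore
\[c\le e\le c+2\mu\quad\text{if $c$ is finite},\qquad e>20\ell\quad\text{otherwise}.\]
Define $c'$ for $\omega'$ in the same way.
The remaining argument is symmetric in the two windows, so after exchanging them we may assume $c\le c'$.
Since $\min(e,e')\le19\ell$, the position $c$ is finite, and $c\ge3\ell$.

\emph{Case 1: $c'>c+2\mu$.}
Then $e<e'$ and $v=e$.
Take the windows of $\omega$ at scale $\mu$ at positions $s$ and $s-q$, where $s\in(c-21\mu,c-20\mu]$ puts the first one on the grid.
They form a safe pair with value $e-s\le23\mu$.
Its mismatching letters are $\omega[e]$ and $\omega[e-q]=\omega'[e]$.
Its first window is active by Lemma~\ref{lem:land}, so the pair is listed.

\emph{Case 2: $c'\le c+2\mu$.}
For every scale $\nu$ with $\mu\le\nu\le\ell/2$, the fingers $c$ and $c'$ provide windows of both $\omega$ and $\omega'$
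at all positions within $98\nu$ of $c$.
At each of these scales, run $\Test$ with $J=[0,30\nu]$ on the two windows at $c$.
Let $\nu$ be the smallest scale at which the test fails, or $\ell/2$ if it never fails.
We have $c\le v\le c+32\nu$. When no test fails, the upper bound follows from $v\le19\ell$ and $c\ge3\ell$.

If $\nu=\mu$, take the two windows at the grid position $s\in(c-21\mu,c-20\mu]$.
They form a safe pair with value at most $53\mu$, which is listed by Lemma~\ref{lem:land}.

If $\nu>\mu$, the test at scale $\nu/2$ passed, so $v>c+15\nu$.
Take the two windows at scale $\nu$ at the grid position $s\in(c-\nu,c]$.
They form a safe pair with value at most $33\nu$.
Suppose that the first window were inactive.
By $(\star)$, the string $\omega[s-4\nu..s+4\nu]$ would have a period at most $\nu$.
Its first $4\nu$ letters have period $q\le\nu$, so by Lemma~\ref{lem:fw} the whole string would have period $q$.
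This is impossible, because $s\le e\le s+2\nu$ is a break. Hence the pair is listed.
\end{proof}

\begin{lemma}\label{lem:value}
The value of a valid pair, and its two mismatching letters, can be computed in $\NC$.
\end{lemma}
\begin{proof}
Run the procedure of Lemma~\ref{lem:step} on the given pair and, in parallel, on all listed pairs at scales larger than $1$.
On an invalid pair the procedure may return anything.
We stop it after its time bound, and discard its output unless this is a listed pair at a smaller scale.
The outputs form an acyclic graph of out-degree at most one.
The path from the given pair visits only valid pairs and ends at scale $1$, where we read the value directly.
Pointer jumping follows this path, adds up the integers $s$, and keeps track of the exchanges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lce}}

\begin{proof}[Proof of Theorem~\ref{thm:lce}]
We may assume $i\ne j$.
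If $N<80k$, we decompress $T$. If $\max(i,j)+N/k>N$, we report that the answer is less than $N/k$.
Otherwise let $\ell$ be the largest power of two that is at most $N/(40k)$.
Put $U=\#^K\$_1T\$_2\#^K$, with three new letters and $K=2^{\lceil\lg N\rceil+11}$.
The string $U$ has an SLP of size $O(n)$, and we preprocess it as above.
Since $|U|/\ell=O(k)$, we can compute windows at scale $\ell$ around all positions in or near $T$.

Run $\Test$ with $J=[\ell,30\ell]$ on the windows at $i$ and $j$.
If it fails, then $\LCE(i,j)\le31\ell<N/k$, and we report this.
Otherwise we get a safe pair at positions $i+s$ and $j+s$, for some $s\in(15\ell,16\ell]$.
There is a first mismatch to the right of these positions, because $\$_2$ occurs only once.
Apply the halving step from the proof of Lemma~\ref{lem:step},
with the tests running over all $O(k)$ intervals of length $\ell$ up to $\$_2$.
It produces a valid pair, and Lemma~\ref{lem:value} gives the offset $v$ of the mismatch from $i$ and $j$, together with its letters.

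The same computation on the reversed string gives the offset $v^-<\ell$ of the nearest mismatch to the left.
If $v^-\ge0$, then $\LCE(i,j)\le v^-<N/k$. Otherwise $\LCE(i,j)=v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cmp}]
Let the strings be $A$ and $B$, and let $K$ be the least power of two larger than $|A|+|B|$.
Apply Theorem~\ref{thm:lce} with $k=4$ to $a^KA\$a^KB$, where $\$$ is new, and to the first positions of the two blocks $a^K$.
The answer is $K$ plus the length of the longest common prefix of $A$ and $B$.
It is at least a third of the length of the whole string, so it is returned.
The two letters that end the match determine the order.
\end{proof}

\section{Fully compressed pattern matching in parallel}

In this section we prove Theorem~\ref{thm:pm}. Let $M=|P|$.
We first reduce the problem to texts that are not much longer than the pattern.
We then list polynomially many candidate positions and check each of them by Theorem~\ref{thm:lce}.

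\subsection{Shortening the text}

For $M=1$, the leftmost occurrence is found by one descent in the grammar. Let $M\ge2$.
By the proof of Lemma~\ref{lem:fingers}, the leftmost occurrence of $P$ meets both children of the leftmost node labeled $X$,
for some rule $X\to YZ$.
Let $M'$ be the least power of two that is at least $M$.
Let $W_X$ consist of the last $m$ items of the $M'$-frontier of $Y$ and the first $m$ items of the $M'$-frontier of $Z$,
or of all the items on a side that has fewer.
By Lemma~\ref{lem:frontier}, $\val(W_X)$ contains every occurrence of $P$ in $\val(X)$ that meets both children.
Its length is at most $4mM$, and the position of its copy at the leftmost $X$ is known from Lemma~\ref{lem:fingers}.
It thus suffices to find the leftmost occurrence in each $\val(W_X)$, in parallel, and to take the leftmost result.

From now on we assume $|T|=O(nM)$. We also assume $M\ge100$, since otherwise $T$ can be decompressed.

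\subsection{Candidate positions}

\begin{lemma}\label{lem:cand}
A Las Vegas $\NC$ algorithm computes a polynomial-size set of positions that contains the leftmost occurrence of $P$ in $T$, if there is one.
\end{lemma}
\begin{proof}
Let $U$ be $P\$T$, padded on both sides as in the proof of Theorem~\ref{thm:lce}, and preprocess it as in Section~\ref{sec:lce}.
Let $\ell$ be the power of two in $(M/200,M/100]$.
The $\ell$-frontier of $U$ has polynomially many items, and we write it down.
Let $\omega$ be a grid window at scale $\ell$ whose center is within $\ell$ of the middle of $P$.
Then $\omega[-13\ell..13\ell]$ lies inside $P$.

\emph{Suppose that $\omega$ is active.}
For any occurrence of $P$, a window at the corresponding position of $T$ agrees with $\omega$ on $[-12\ell,12\ell]$.
By (A1) this window is in $\List(\omega)$.
We go through all $(W',x')\in\List(\omega)$ and all occurrences of $W'$ in the frontier.
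Each combination determines one candidate, and all occurrences of $P$ are among these candidates.

\emph{Suppose that $\omega$ is inactive.}
Put $q=q(\omega)$ and $\mu=\mu(\omega)$.
A \emph{run} of $P$ or of $T$ is a maximal substring with period $q$.
Suppose that a string has period $q$ within distance $3\ell$ of a position $y$.
Then Theorem~\ref{thm:lce} finds both ends of the run around $y$.
It is applied to positions $y$ and $y+q$ of the string, and to the corresponding positions of its reversal,
and both answers are at least $\ell$.
In this way we compute the run $R_P$ of $P$ that contains $\omega[-4\ell..4\ell]$.
We make the same queries at every multiple $y$ of $\ell$ in $T$, and call the result $R_y$ when both answers are returned.

Let $x$ be the leftmost occurrence of $P$.
Let $y$ be a multiple of $\ell$ within distance $\ell$ of the position of $T$ that corresponds to the center of $\omega$.
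Then $R_y$ is computed, and it contains the copy of $R_P$.

If $R_P\ne P$, one end of $R_P$ is caused by a violation of the period inside $P$.
The occurrence aligns this end with the same end of $R_y$. Thus $y$ determines $x$.

If $R_P=P$, let $b$ be the first position of $R_y$.
We have $b\le x<b+q$, for otherwise $x-q$ would also be an occurrence. It remains to find $x$ modulo $q$.
Use a finger at the start of an item to compute a grid window $\pi$ at scale $\mu$
within distance $2\ell$ of the center of $\omega$. Let $p$ be its position in $P$.
This window is active by Lemma~\ref{lem:land}.
Similarly, choose the start $s\in[y,y+\ell)$ of an item in $T$, and compute the $\mu$-context around $s$ from Lemma~\ref{lem:zoom}.
Exactly one position $y'\in[s,s+q)$ is congruent to $x+p$ modulo $q$.
By periodicity, the window at $y'$ in this context agrees with $\pi$ on $[-12\mu,12\mu]$, so it belongs to $\List(\pi)$.
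Each member of $\List(\pi)$ in this context therefore gives one candidate,
namely the position in $[b,b+q)$ that is congruent to $y'-p$, where $y'$ is the position of that member in $T$.

Taking the candidates for all $y$ gives a polynomial-size set that contains $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pm}}

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
Shorten the text, and compute the candidates by Lemma~\ref{lem:cand}.
A position $x$ of $T$ is an occurrence if and only if $\LCE(0,M+1+x)\ge M$ in the string $P\$T$.
This string has length $O(nM)$, so Theorem~\ref{thm:lce} with a suitable $k=O(n)$ decides the condition.
We check all candidates in parallel and return the leftmost one that is an occurrence.
There are polynomially many calls to Las Vegas algorithms.
After parallel repetition of each call, the probability that any of them fails is at most $1/2$.
\end{proof}

\end{document}
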